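\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{ep}[definition]{Example}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GA}{\mathrm{GermAut}_{\cF}}

\begin{document}

\begin{center}
{\Large\bf Compact holonomy and Reeb stability for singular foliations}

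\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Androulidakis and Zambon attached to each element of the holonomy groupoid of a singular foliation a germ of diffeomorphism between slices, defined up to a group of flows which is usually infinite dimensional. We show that on compact subgroups of the holonomy group this ambiguity can be removed: such a subgroup acts smoothly on the slice, and the action is unique up to conjugation. No analyticity, metric or Lie algebroid is assumed.

We deduce that the neighborhood of an embedded leaf is a foliated associated bundle with compact structure group if and only if the holonomy group has finitely many components. If the holonomy group is compact, the foliation is linearizable about the leaf. This extends the local Reeb stability theorem to all singular foliations. We also obtain the analogue of Conn's smooth linearization theorem, answering a question of Laurent-Gengoux, Louis and Ryvkin.
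\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Historical overview and motivation}

Let $\cF$ be a singular foliation on a manifold $M$, that is, an involutive and locally finitely generated module of compactly supported smooth vector fields. Let $H$ be its holonomy groupoid \cite{AS}. The main theorem of Androulidakis and Zambon \cite{AZ14} provides, for a point $x$ of a leaf $L$ and a slice $S$ at $x$, an injective group morphism
\begin{equation*}
\Phi\colon H_x^x\longrightarrow \frac{\GA(S,S)}{\exp(I_x\cF_S)},
\end{equation*}
and a similar map for any two points of $L$. At a regular leaf the denominator is trivial, so the holonomy group $H_x^x$ acts on the germ of the slice. The local Reeb stability theorem is proved by linearizing this action when $H_x^x$ is finite. At a singular leaf $\Phi$ gives no action to linearize. Three related problems have remained open.

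\begin{itemize}
\item \emph{Linearization about a leaf.} It is suggested in \cite[Rem.~4.13]{AZ14} that compactness of $H_x^x$ should be among the hypotheses of a singular Reeb theorem. What is proved there \cite[Prop.~4.12]{AZ14} is that compactness \emph{together with} linearizability amounts to $\cF$ being induced by a Lie groupoid which is proper at $x$. This rests on the linearization of proper groupoids \cite{Zung,CS}. Zambon \cite{Za} recently characterized linearizability by Euler-like vector fields and proved that it is a Morita invariant. Stability theorems under other hypotheses are due to Dazord \cite{Dazord} and, for singular Riemannian foliations, to de Melo, dos Santos and Struchiner \cite{MSS}.

\item \emph{Linearization at a point.} Cerveau \cite{Cerveau} proved a formal Levi decomposition for singular foliations. Smooth results, for compact semisimple Lie algebras, are known for Poisson structures (Conn \cite{Conn}) and for Lie algebroids (Monnier and Zung \cite{MZ}). Laurent-Gengoux, Louis and Ryvkin ask whether a smooth singular foliation with compact semisimple isotropy Lie algebra is linearizable \cite[Question~3.5.1]{LLR}.

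\item \emph{Normal forms with a nonlinear transverse foliation.} Laurent-Gengoux and Ryvkin \cite{LR} proved Levi--Malcev and triviality theorems along simply connected leaves, and Fischer and Laurent-Gengoux \cite{FL} classified neighborhoods of leaves by means of finite dimensional principal bundles. These results are formal: they concern infinite jets along the leaf. Smooth associated bundle models are known for singular Riemannian foliations \cite{MR,MSS}.
\end{itemize}

\subsection*{Main results and tools}

We strengthen the theorem of Androulidakis and Zambon, and apply the result to these three problems. In the following statements $\cF$ is an arbitrary smooth singular foliation.

\begin{itemize}
\item On every compact subgroup $K\subset H_x^x$, the morphism $\Phi$ lifts to a smooth action of $K$ on the foliated slice $(S,\cF_S)$. The lift, in the sense of Def.~\ref{def:real}, is unique up to conjugation by $\exp(I_x\cF_S)$ (Thm.~\ref{thm:main}). Without compactness there may be no lift at all (Ex.~\ref{ex:nolift}).

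\item A neighborhood of an embedded leaf $L$ is smoothly modelled on a foliated associated bundle $P\times_K(S,\cF_S)$ with $K$ compact if and only if $H_x^x$ has finitely many components (Thm.~\ref{thm:model}). This holds for every embedded leaf with finite fundamental group.

\item If $L$ is embedded and $H_x^x$ is compact, then $\cF$ is linearizable about $L$. If moreover $L$ is compact, it has arbitrarily small saturated neighborhoods made of compact leaves (Thm.~\ref{thm:reeb}).

\item Every compact semisimple subalgebra of the isotropy Lie algebra lifts to a Lie algebra of vector fields in $\cF_S$, linear in suitable smooth coordinates. In particular the question of \cite{LLR} has a positive answer (Cor.~\ref{cor:levi} and \ref{cor:conn}).
\end{itemize}

To construct the action we choose representatives $\tau_g$ of the classes $\Phi(g)$ and correct them by repeated averaging. This strategy goes back to Grove, Karcher and Ruh \cite{GKR}. It was proposed for groups of bisections by Weinstein \cite{We}, and used for proper groupoids by Zung \cite{Zung}. Two difficulties arise here.

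The first is that there is no Lie groupoid in which to average. We write the defect $\tau_{gh}^{-1}\tau_g\tau_h$ in terms of generators of $\cF_S$. Its coefficients satisfy a cocycle identity only modulo the relations between the generators, over which we have no control. However, a short flow fixes a point exactly when the vector field vanishes there, and this condition is \emph{linear} in the coefficients. (A fact of this kind also underlies Debord's theorem \cite{Debord}.) So the failure of the cocycle identity can itself be averaged and subtracted.

The second is that the resulting quadratic estimate loses a derivative. The averaging step itself loses none, so high norms grow only exponentially, and interpolation gives convergence without smoothing operators.

\medskip
\noindent\textbf{Notation:} All maps are $C^\infty$, and manifolds are Hausdorff and second countable. We write $\exp(X)$ for the time-one flow of $X$, and $I_x$ for the ideal of functions vanishing at $x$. Juxtaposition of maps means composition. Integrals over a compact group use the Haar probability measure. Lie algebras of Lie groups are defined by right-invariant vector fields, so that the infinitesimal generator map of a left action preserves brackets.

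\section{Background material}

This section fixes the setting and states the results of \cite{AS,AZ13,Debord,AZ14} on which we rely.

\subsection{Foliations and slices}\label{sec:fol}

We say that a vector field on an open set \emph{lies in} $\cF$ if it is locally a smooth combination of elements of $\cF$. Given $f\colon N\to M$, a vector field $Y$ lies in the pullback $f^{-1}\cF$ if $df(Y)$ is locally a $C^\infty(N)$-combination of sections $X\circ f$ with $X\in\cF$. If $f$ is a submersion, then $(ff')^{-1}\cF=f'^{-1}(f^{-1}\cF)$, as one sees in local coordinates.

Fix a point $x$, its leaf $L$, and a slice $S$ at $x$, so that $T_xS\oplus T_xL=T_xM$. We identify $(S,x)$ with a neighborhood of $0$ in $\R^d$, and shrink it when needed. Let $\cF_S$ be the pullback of $\cF$ to $S$. For a manifold $P$, we denote by $TP\times\cF_S$ the foliation of $P\times S$ generated by $\cF_S$ and all vector fields on $P$. By the splitting theorem \cite[Prop.~1.3]{AZ14}, a neighborhood of $x$ is isomorphic to $(O\times S,TO\times\cF_S)$, where $O$ is a cube.

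The isotropy Lie algebra at $x$ is $\g_x=\cF_S/I_x\cF_S$. Fix $X_1,\dots,X_n\in\cF_S$ inducing a basis of $\g_x$, and use it to identify $\g_x$ with $\R^n$. These vector fields vanish at $0$ and generate $\cF_S$ near $0$. For $\xi\in\R^n$ and for an $\R^n$-valued function $u$ we put
\begin{equation}\label{eq:E}
X_\xi=\sum_i\xi_iX_i,\quad \rho_y(\xi)=X_\xi(y),\quad E(\xi,y)=\exp(X_\xi)(y),\quad E_u(y)=E(u(y),y).
\end{equation}
The group $\exp(I_x\cF_S)$ consists of the germs of time-one flows of time-dependent vector fields $y\mapsto\rho_y(v(t,y))$, with $v$ smooth and $v(t,0)=0$.

\subsection{The holonomy groupoid}\label{sec:gpd}

A \emph{bi-submersion} is a manifold $U$ with submersions $\bs,\bt\colon U\to M$ such that $\bs^{-1}\cF$ and $\bt^{-1}\cF$ both equal the module generated by $\ker d\bs$ and $\ker d\bt$. In particular $d\bt(\ker d\bs)$ is the tangent space to the leaf. Bi-submersions have inverses $U^{-1}$ (exchange $\bs$ and $\bt$) and compositions $U\circ U'$ (fiber products). Vector fields $Y_i$ inducing a basis of $\cF/I_z\cF$ define a \emph{path-holonomy bi-submersion} at $z$, with $\bs(\xi,y)=y$ and $\bt(\xi,y)=\exp(\sum\xi_iY_i)(y)$ for $(\xi,y)$ near $(0,z)$. We only use bi-submersions obtained from these by inverses and compositions.

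The holonomy groupoid $H$ consists of the classes $[u]$ of their points, two points being identified when a local map commuting with $\bs$ and $\bt$ takes one to the other. A point $u$ \emph{carries} a germ of diffeomorphism $\psi$ of $M$ if $\psi=\bt\beta$ for a local section $\beta$ of $\bs$ through $u$. Points carrying the same germ have the same class \cite[Cor.~2.11]{AS}.

\begin{thm}[\cite{Debord,AZ13}]\label{thm:smooth}
The restriction $H_L$ of $H$ to $L$ is a transitive Lie groupoid, with connected source fiber $H_x$ and with isotropy Lie algebra $\g_x$. For each bi-submersion $U$ the quotient map $\bs^{-1}(x)\to H_x$ is a submersion. For a path-holonomy bi-submersion at $x$ it is a local diffeomorphism at $(0,x)$.
\end{thm}

Thus $\bt\colon H_x\to L$ is a principal bundle for the Lie group $H_x^x$, and the boundary map $\pi_1(L,x)\to\pi_0(H_x^x)$ is onto.

Let $W$ be the path-holonomy bi-submersion at $x$ defined by the coordinate vector fields of $O$ and by $X_1,\dots,X_n$. Its target map is
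\begin{equation}\label{eq:W}
\bt\big((w,\xi),(o,y)\big)=(o+w,E(\xi,y)).
\end{equation}
Hence $\nu(\xi):=[((0,\xi),x)]$ defines a chart of $H_x^x$ around $1_x$. Its derivative at $0$ is the identification of $\g_x$ with the Lie algebra of $H_x^x$.

\subsection{Holonomy transformations}

Let $S'$ be a slice at $x'\in L$, and let $\GA(S,S')$ be the set of germs of isomorphisms $(S,\cF_S,x)\to(S',\cF_{S'},x')$.

\begin{thm}[{\cite[Thm.~2.7, Cor.~2.8, Thm.~2.20, Prop.~3.1]{AZ14}}]\label{thm:AZ}
Let $h=[u]\in H_x^{x'}$, and let $\beta$ be a section of $\bs$ over $S$, through $u$, with $\bt\beta(S)\subset S'$. Then $\bt\beta\in\GA(S,S')$, and its class $\Phi(h)$ modulo $\exp(I_x\cF_S)$ depends only on $h$. The map $\Phi$ is an injective groupoid morphism. The derivatives $\Psi(h)=d_x(\bt\beta)$ define a representation of $H_L$ on the normal bundle $NL$.
\end{thm}

\section{Lifting holonomy transformations}

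After some computations with flows in \S\ref{sec:calc}, we show in \S\ref{sec:fam} that holonomy transformations can be represented in smooth families. The main theorem is in \S\ref{sec:main}.

\subsection{Computing with generators}\label{sec:calc}

In the next lemma $X_1,\dots,X_n$ are any vector fields on an open subset of a Euclidean space which satisfy $[X_\xi,X_\eta](y)=\rho_y(f_y(\xi,\eta))$, for a smooth family of skew-symmetric bilinear maps $f_y$. Local generators of a foliation always do. We keep the notation \eqref{eq:E}.

\begin{lemma}\label{lem:calc}
For $y$ in a compact set and $\xi,\eta,\zeta\in\R^n$ small, the following hold.
\begin{enumerate}
\item[1)] There is a smooth invertible matrix $Q(\zeta,y)$ with $\partial_\zeta E(\zeta,y)=\rho_{E(\zeta,y)}\circ Q(\zeta,y)$, $Q(0,y)=\Id$ and $Q(\zeta,y)\zeta=\zeta$.
\item[2)] If $\dot\zeta=Q(\zeta,y)^{-1}v(t,E(\zeta,y))$ for a smooth $\R^n$-valued function $v$, then $t\mapsto E(\zeta(t),y)$ is an integral curve of $y'\mapsto\rho_{y'}(v(t,y'))$.
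\item[3)] There is a smooth map $\mu$ with $E(\mu(\xi,\eta,y),y)=E(\xi,E(\eta,y))$ and
\[
\mu(\xi,0,y)=\mu(0,\xi,y)=\xi,\qquad \mu(-\xi,\mu(\xi,\eta,y),y)=\eta .
\]
\item[4)] $E(\xi,y)=y$ if and only if $\rho_y(\xi)=0$.
\end{enumerate}
The required smallness, and the $C^r$ bounds of $E,Q^{\pm1},\mu$, depend only on bounds for the $X_i$, $f$ and their derivatives on a fixed neighborhood of the compact set.
\end{lemma}

\begin{proof}
1) Put $y(t)=E(t\zeta,y)$. Its derivative $J(t)$ with respect to $\zeta$ in the direction $\eta$ is the solution of $\dot J=DX_\zeta\,J+X_\eta$, $J(0)=0$, along $y(t)$. Let $q(t)$ solve the linear equation
\[
\dot q+f_{y(t)}(\zeta,q)=\eta,\qquad q(0)=0.
\]
Then $\frac{d}{dt}X_{q}(y(t))=X_{\dot q}+[X_\zeta,X_q]+DX_\zeta\,X_q=X_\eta+DX_\zeta\,X_q$, so $J(t)=X_{q(t)}(y(t))$. Set $Q(\zeta,y)\eta=q(1)$. If $\zeta=0$ or $\zeta=\eta$, then $q(t)=t\eta$. This gives the two identities, and invertibility for small $\zeta$.

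2) follows from 1) by the chain rule.

3) Let $\mu(\xi,\cdot,y)$ be the time-one flow of $\dot\zeta=Q(\zeta,y)^{-1}\xi$, and use 2). The solution starting at $0$ is $t\xi$, and replacing $\xi$ by $-\xi$ reverses the flow.

4) If $\varphi_t$ is the flow of $X_\xi$, then
\[
E(\xi,y)-y=\int_0^1X_\xi(\varphi_t(y))\,dt=\Big(\int_0^1D\varphi_t(y)\,dt\Big)\rho_y(\xi).
\]
For small $\xi$ the matrix in brackets is close to the identity.
\end{proof}

\subsection{Smooth families of holonomy transformations}\label{sec:fam}

Fix an open subset $L_0\ni x$ of $L$ which is embedded in $M$. Fix also a tubular neighborhood of $L_0$, with projection $\pi$, such that $S$ is open in $\pi^{-1}(x)$. If $L$ is embedded we take $L_0=L$. A \emph{family} over a manifold $P$ is a germ along $P\times\{0\}$ of a smooth map on $P\times S$. We write it as $(p,y)\mapsto\theta_p(y)$. Families form a sheaf on $P$.

\begin{definition}\label{def:real}
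Let $\gamma\colon P\to H_x$ be smooth, with $\bt\gamma(P)\subset L_0$. A \emph{realization} of $\gamma$ is an $M$-valued family $\theta$ with $\pi(\theta_p(y))=\bt\gamma(p)$ and with the following property. Near each point of $P\times\{0\}$ there is a smooth map $\beta$ into a bi-submersion such that
\[
\bs\beta(p,y)=y,\qquad \bt\beta(p,y)=\theta_p(y),\qquad [\beta(p,0)]=\gamma(p).
\]
\end{definition}

By Thm.~\ref{thm:AZ}, each $\theta_p$ is then a germ of diffeomorphism from $S$ to a fiber of $\pi$, and it represents $\Phi(\gamma(p))$.

\begin{lemma}\label{lem:real}
Let $\gamma,\gamma'\colon P\to H_x$ be as above.
\begin{enumerate}
\item[1)] Realizations of $\gamma$ exist locally on $P$.
\item[2)] Let $\theta,\theta'$ realize $\gamma,\gamma'$. If $\gamma'$ takes values in $H_x^x$, then $\theta_p\theta'_p$ realizes $\gamma\gamma'$. If $\bt\gamma=\bt\gamma'$, then $\theta_p^{-1}\theta'_p$ realizes $\gamma^{-1}\gamma'$.
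\item[3)] The pullback of $\cF$ by a realization is $TP\times\cF_S$.
\item[4)] Suppose that $\gamma$ takes values in $H_x^x$ and $\gamma(p_0)=1_x$. Near $p_0$, the realizations of $\gamma$ are exactly the families $E_{b_p}$, where $b$ is an $\R^n$-valued family with $b_p(0)=\nu^{-1}(\gamma(p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) By Thm.~\ref{thm:smooth}, $\gamma$ lifts near $p_0$ to a smooth map $p\mapsto u(p)$ into a bi-submersion. The map $(\bs,\pi\bt)\colon\bs^{-1}(S)\to S\times L_0$ is a submersion at $u(p_0)$, because $d\bt(\ker d\bs)=TL$ there. So locally it is a projection $S\times L_0\times F\to S\times L_0$. Write $u(p)=(0,\bt\gamma(p),u_F(p))$ and take $\beta(p,y)=(y,\bt\gamma(p),u_F(p))$.

2) Let $\beta,\beta'$ take values in $U,U'$. For the first claim use $(\beta(p,\theta'_py),\beta'(p,y))\in U\circ U'$. For the second use $(\beta(p,\theta_p^{-1}\theta'_py),\beta'(p,y))\in U^{-1}\circ U'$.

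3) We have $(\bt\beta)^{-1}\cF=\beta^{-1}(\bt^{-1}\cF)=\beta^{-1}(\bs^{-1}\cF)=(\bs\beta)^{-1}\cF$. The last term is $TP\times\cF_S$ by the splitting theorem.

4) The point $\beta(p_0,0)$ has the same class as $(0,x)\in W$. Composing $\beta$ with a local morphism, we may assume that $\beta(p,y)=((w_p(y),b_p(y)),y)\in W$, with $w$ and $b$ vanishing at $(p_0,0)$. Since $\theta_p$ takes values in $S$, \eqref{eq:W} gives $w=0$ and $\theta_p=E_{b_p}$. Moreover $\gamma(p)=\nu(b_p(0))$. The same formula for $\beta$ proves the converse.
\end{proof}

A sheaf of sets on a manifold is \emph{soft} if every section defined near a closed set agrees, near that set, with a global section. Taking the empty set shows that a soft sheaf has a global section. Softness is a local property \cite[II, Thm.~3.4.1]{Go}: one extends a section successively over the members of a locally finite cover by small compact sets.

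\begin{prop}\label{prop:soft}
\begin{enumerate}
\item[1)] Let $\theta$ realize the constant map $1_x$ on $P$. Then the sheaf $\cB_\theta$ of $\R^n$-valued families $b$ with $b_p(0)=0$ and $E_{b_p}=\theta_p$ is soft.
\item[2)] For every $\gamma$, the sheaf $\cR_\gamma$ of realizations of $\gamma$ is soft.
\end{enumerate}
\end{prop}

\begin{proof}
1) By Lemma~\ref{lem:real} 4), $\cB_\theta$ has a section $b^0$ near any point. By Lemma~\ref{lem:calc} 3) and 4), the substitution $b_p(y)=\mu(b^0_p(y),z_p(y),y)$ identifies $\cB_\theta$ there with the sheaf of families $z$ satisfying
\[
z_p(0)=0,\qquad \rho_y(z_p(y))=0 .
\]
This is a sheaf of $C^\infty_P$-modules, so it is soft.

2) First let $\gamma=1_x$, and let $\theta$ be a realization over an open neighborhood $P'$ of a closed set. By 1) we have $\theta_p=E_{b_p}$ over all of $P'$, with $b_p(0)=0$. Take a function $\chi$ supported in $P'$ and equal to $1$ near the closed set. Then $E_{\chi(p)b_p}$ is the required global realization. For general $\gamma$, Lemma~\ref{lem:real} 1) and 2) show that $\cR_\gamma$ is locally isomorphic to $\cR_{1_x}$.
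\end{proof}

\subsection{Actions of compact groups of holonomies}\label{sec:main}

We can now state the main result. The analytic part of its proof, Prop.~\ref{prop:avg}, is postponed to the Appendix.

\begin{thm}\label{thm:main}
Let $(M,\cF)$ be a singular foliation, $S$ a slice at $x$, $K$ a compact Lie group and $\iota\colon K\to H_x^x$ a morphism of Lie groups.
\begin{enumerate}
\item[1)] After shrinking $S$, there is a smooth action $\alpha$ of $K$ on $(S,\cF_S)$ which is a realization of $\iota$. In particular
\[
\alpha\colon K\to\GA(S,S)\quad\text{is a group morphism lifting }\ \Phi\circ\iota .
\]
In suitable coordinates, $S$ is a ball in $N_xL$ and $\alpha_g=\Psi(\iota(g))$.
\item[2)] The germs of any two actions realizing $\iota$ are conjugate by an element of $\exp(I_x\cF_S)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:avg}
Let $\tau$ realize $\iota$, and let $c$ be an $\R^n$-valued family over $K\times K$ with
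\begin{equation}\label{eq:defect}
\tau_g\tau_h=\tau_{gh}E_{c(g,h)},\qquad c(g,h)(0)=0 .
\end{equation}
Then there is a family $a$ over $K$, with $a_g(0)=0$, such that $\alpha_g:=\tau_gE_{a_g}$ satisfies $\alpha_g\alpha_h=\alpha_{gh}$ on a neighborhood of $0$ independent of $g,h$.

The same holds for families over $T\times K$ and $T\times K\times K$, where $T$ is a circle of parameters and $\tau$ realizes $(t,g)\mapsto\iota(g)$. If $c^t=0$ for finitely many given values of $t$, one can arrange that $a^t=0$ for these values.
\end{prop}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
1) By Prop.~\ref{prop:soft} 2), $\iota$ has a realization $\tau$. The family $\tau_{gh}^{-1}\tau_g\tau_h$ realizes $1_x$, so Prop.~\ref{prop:soft} 1) provides $c$ as in \eqref{eq:defect}. Let $\alpha$ be given by Prop.~\ref{prop:avg}. By Lemma~\ref{lem:real} it realizes $\iota$, and it preserves $\cF_S$ on a neighborhood of $0$.

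Put $\lambda_g=d_0\alpha_g=\Psi(\iota(g))$. Following Bochner \cite{Bo}, consider $y\mapsto\int_K\lambda_g^{-1}\alpha_g(y)\,dg$. This map has derivative $\Id$ at $0$ and intertwines $\alpha$ with $\lambda$. Use it as a chart, and replace $S$ by a small ball for a $\lambda$-invariant inner product.

2) We join the two actions $\alpha^0,\alpha^1$ by a path of actions and apply Moser's method. Let $T=\R/2\mathbb Z$. By Prop.~\ref{prop:soft} there is a realization $\tau$ over $T\times K$ equal to $\alpha^0$ near $t=0$ and to $\alpha^1$ near $t=1$. By the same proposition there is a family $c$ as in \eqref{eq:defect} which vanishes near $t=0,1$. Prop.~\ref{prop:avg} now gives a smooth path $\alpha^t$ of local actions from $\alpha^0$ to $\alpha^1$, realizing $(t,g)\mapsto\iota(g)$.

The family $\alpha^t_g\alpha^0_{g^{-1}}$ realizes $1_x$, so it equals $E_{u(t,g)}$ with $u(t,g)(0)=0$. By Lemma~\ref{lem:calc} 1),
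\[
Y^t_g:=(\partial_t\alpha^t_g)\circ(\alpha_g^t)^{-1}=(\partial_tE_{u(t,g)})\circ E_{u(t,g)}^{-1}
\]
is a combination of the $X_i$ whose coefficients are smooth in $(t,g,y)$ and vanish at $y=0$. Hence the flow $\psi_t$ of $Z^t=\int_KY^t_h\,dh$ satisfies $\psi_1\in\exp(I_x\cF_S)$.

Differentiating the action law gives $Y^t_{gh}=Y^t_g+(\alpha^t_g)_*Y^t_h$. Integrating over $h$ gives $Z^t=Y^t_g+(\alpha^t_g)_*Z^t$. This equation says that $\psi_t^{-1}\alpha^t_g\psi_t$ does not depend on $t$. So $\alpha^1_g=\psi_1\alpha^0_g\psi_1^{-1}$.
\end{proof}

\begin{cor}\label{cor:gen}
Let $\alpha$ be as in Thm.~\ref{thm:main}, with $S$ small enough, and let $\kk$ be the Lie algebra of $K$. For $v\in\kk$ the infinitesimal generator $v_S$ lies in $\cF_S$, and its class in $\g_x$ is $d\iota(v)$. If $d\iota$ is onto, these vector fields generate $\cF_S$.
\end{cor}

\begin{proof}
For $g$ near the unit $e$, Lemma~\ref{lem:real} 4) gives $\alpha_g=E_{b_g}$ with $b_g(0)=\nu^{-1}(\iota(g))$. Differentiating at $e$ in the direction $v$ gives $v_S(y)=\rho_y(w_v(y))$, where $w_v(y)=Q(b_e(y),y)\,\partial_vb(y)$. In particular $w_v(0)=d\iota(v)$. If $d\iota$ is onto, so is $v\mapsto w_v(y)$ for $y$ near $0$. Each $X_i$ is then a smooth combination of the $v_S$.
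\end{proof}

\begin{ep}\label{ex:nolift}
Thm.~\ref{thm:main} fails for noncompact groups, even connected abelian ones. Let $\cF$ be generated by the quadratic vector fields on $\R^2$. Since $[\cF,\cF]\subset I_0\cF$, the connected group $H_0^0=H_0$ is abelian. Take $X=y_1^2\partial_1$ and $Y=y_1^2\partial_2$. The classes of $\exp(X)$ and $\exp(Y)$ lie in the image of $\Phi$. Elements of $\exp(I_0\cF)$ have the form $\Id+O(|y|^3)$, so any representatives of these two classes are $\varphi=\Id+X+O(|y|^3)$ and $\varphi'=\Id+Y+O(|y|^3)$. Then
\[
\varphi'\varphi-\varphi\varphi'=[X,Y]+O(|y|^4)=2y_1^3\partial_2+O(|y|^4)\neq0 .
\]
Hence $\Phi$ does not lift, even as a morphism of abstract groups.
\end{ep}

\section{The foliation near a leaf}

In this section $L$ is embedded. In \S\ref{sec:model} we spread the action on the slice along the whole leaf. The case of a compact holonomy group is treated in \S\ref{sec:reeb}.

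\subsection{The associated bundle model}\label{sec:model}

Let a compact Lie group $K$ act on $S$ fixing $0$, and let $P\to L$ be a principal $K$-bundle. Denote by $\varpi\colon P\times S\to P\times_KS$ the quotient map, and identify $L$ with $P\times_K\{0\}$.

\begin{definition}\label{def:model}
A \emph{compact model} for $\cF$ about $L$ consists of such data, together with a diffeomorphism $\Theta$ from a neighborhood of $L$ in $P\times_KS$ onto a neighborhood of $L$ in $M$, such that $\Theta|_L=\Id$ and
\[
(\Theta\varpi)^{-1}\cF=TP\times\cF_S .
\]
\end{definition}

A compact model determines $\cF$ near $L$. Indeed, a section $\sigma$ of $P$ over $O\subset L$ gives a trivialization $O\times S$ of $P\times_KS$. Restricting the above equality to $\sigma(O)\times S$ shows that $\Theta^{-1}\cF=TO\times\cF_S$ in this trivialization.

\begin{prop}\label{prop:model}
Let $K\subset H_x^x$ be a compact subgroup, acting on $S$ as in Thm.~\ref{thm:main}. Let $P\subset H_x$ be a principal $K$-subbundle over $L$. Then there is a compact model $\Theta$ such that $\Theta\varpi$ realizes the inclusion $P\to H_x$.
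\end{prop}

\begin{proof}
Consider the sheaf on $L$ whose sections over $O$ are the germs along $O$ of maps $\Theta\colon P|_O\times_KS\to M$ such that $\Theta\varpi$ realizes the inclusion $P|_O\to H_x$. Suppose that $P$ has a section $\sigma$ over $O$. Then $\Theta$ corresponds to the family $\vartheta_o(y)=\Theta\varpi(\sigma(o),y)$ over $O$, and
\[
\Theta\varpi(\sigma(o)g,y)=\vartheta_o(\alpha_g(y)).
\]
The action $\alpha$ realizes the inclusion of $K$. By Lemma~\ref{lem:real} 2), $\Theta$ is therefore a section of our sheaf exactly when $\vartheta$ realizes $\sigma$. So the sheaf is locally isomorphic to $\cR_\sigma$. By Prop.~\ref{prop:soft} it is soft, and it has a global section $\Theta$.

This map is the identity on $L$, commutes with the projections to $L$, and is a local diffeomorphism at the origin of each fiber. Hence it is a diffeomorphism between neighborhoods of $L$. Lemma~\ref{lem:real} 3) gives the condition on the foliations.
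\end{proof}

\begin{remark}
Put $\theta=\Theta\varpi$. Since $\theta_{pg}=\theta_p\alpha_g$, the assignment $p'p^{-1}\mapsto\theta_{p'}\theta_p^{-1}$ is well defined. It lifts $\Phi$ to a groupoid morphism, with values in germs of diffeomorphisms between slices, on the subgroupoid $\{p'p^{-1}:p,p'\in P\}$ of $H_L$. When $H_x^x$ is compact we can take $P=H_x$, and $\Phi$ lifts on all of $H_L$.
\end{remark}

\begin{thm}\label{thm:model}
Let $L$ be an embedded leaf of a singular foliation $\cF$, and $x\in L$. The following are equivalent:
\begin{itemize}
\item[a)] $H_x^x$ has finitely many connected components;
\item[b)] $\cF$ has a compact model about $L$.
\end{itemize}
In this case one can take for $K$ a maximal compact subgroup of $H_x^x$, acting through $\Psi$ on a ball $S\subset N_xL$. Both conditions hold if $\pi_1(L)$ is finite.
\end{thm}

\begin{proof}
$a)\Rightarrow b)$. A Lie group with finitely many components has a maximal compact subgroup, and the quotient by it is diffeomorphic to a Euclidean space \cite[XV, Thm.~3.1]{Ho}. For such a subgroup $K\subset H_x^x$, the bundle $H_x/K\to L$ has contractible fibers, hence a smooth section. The preimage of this section is a principal $K$-subbundle $P\subset H_x$. Apply Prop.~\ref{prop:model}.

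$b)\Rightarrow a)$. Fix $p_0\in P$ over $x$. Since $\pi_0(K)$ is finite, the image of $\pi_1(P,p_0)$ has finite index in $\pi_1(L,x)$. It suffices to show that the surjection $\pi_1(L,x)\to\pi_0(H_x^x)$ kills this image. In other words, given a smooth loop $p(t)$ at $p_0$, we must lift its projection to a loop in $H_x$.

Write $\dot p(t)=\sum_iv_i(t)Y_i(p(t))$, with finitely many $K$-invariant vector fields $Y_i$ on $P$. Through $\Theta\varpi$ they project to vector fields $\widehat Y_i$ lying in $\cF$. The flow $\psi_t$ of $\sum_iv_i(t)\widehat Y_i$ is defined near $x$ for $t\in[0,1]$, and it maps $\Theta\varpi(p_0,y)$ to $\Theta\varpi(p(t),y)$.

Apply Lemma~\ref{lem:calc} 2) to generators of $\cF$ at $\psi_{t_0}(x)$. For $t$ near $t_0$, it shows that $\psi_t\psi_{t_0}^{-1}$ is carried by a point of a path-holonomy bi-submersion which depends smoothly on $t$. By connectedness of $[0,1]$, the germ at $x$ of each $\psi_t$ is carried by a point of a bi-submersion. The classes of these points form a continuous path $\gamma$ in $H_x$, which starts at $1_x$ and covers the projected loop. Finally, $\psi_1$ is the identity on the slice $\Theta\varpi(p_0,S)$. The injectivity of $\Phi$ gives $\gamma(1)=1_x$.

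The last assertion follows from the surjectivity of $\pi_1(L,x)\to\pi_0(H_x^x)$.
\end{proof}

\subsection{Reeb stability}\label{sec:reeb}

The linearizations along $L$ of the elements of $\cF$ generate a foliation $\cF_{lin}$ on $NL$. One calls $\cF$ \emph{linearizable about $L$} if a diffeomorphism between neighborhoods of $L$ in $M$ and in $NL$, preserving $L$, identifies the modules $\cF$ and $\cF_{lin}$ \cite[Def.~4.9]{AZ14}.

\begin{thm}\label{thm:reeb}
Let $L$ be an embedded leaf of a singular foliation $\cF$, and suppose that $H_x^x$ is compact for some $x\in L$. Then $\cF$ is linearizable about $L$. If $L$ is also compact, then it has a basis of saturated neighborhoods in which all leaves are compact.
\end{thm}

\begin{proof}
Apply Prop.~\ref{prop:model} with $K=H_x^x$ and $P=H_x$, taking for $S$ a ball in $N_xL$ with the linear action. Then $P\times_KS$ is open in the vector bundle $H_x\times_KN_xL$, which $[h,y]\mapsto\Psi(h)y$ identifies with $NL$. In a trivialization $O\times S$ we have $\Theta^{-1}\cF=TO\times\cF_S$. By Cor.~\ref{cor:gen}, this module is generated by the vector fields on $O$ and the $v_S$. All of these are linear vector fields on the vector bundle. If the $Y_i$ are linear, the linearization of $\sum f_iY_i$ is $\sum(f_i|_L)Y_i$. So $\Theta^{-1}\cF$ coincides with its own linearization, which proves the first claim.

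If $L$ is compact, so is $H_x$. Then $\Theta$ is defined on $H_x\times_KS'$ for every small enough invariant open ball $S'$. The leaves of the model are the images of the compact connected manifolds $H_x\times\{y\}$. The image under $\Theta$ of such a leaf is open and compact in the leaf of $\cF$ containing it, hence equal to that leaf.
\end{proof}

For a regular foliation $H_x^x$ is the usual discrete holonomy group, and we recover the local Reeb stability theorem. In general, Thm.~\ref{thm:reeb} removes the linearizability hypothesis from \cite[Prop.~4.12]{AZ14}, recalled in the Introduction. (The Hausdorff assumption on $H_L$ made there holds because $H_L$ is the gauge groupoid of $H_x\to L$.)

\begin{cor}
For an embedded leaf $L$, the group $H_x^x$ is compact if and only if $\cF$ is induced, near $L$, by a Hausdorff Lie groupoid which is proper at $x$.
\end{cor}

\begin{ep}
Compactness of the linear holonomy group $\Psi(H_x^x)$ is not enough. Let $\cF$ be generated on $\R^2$ by
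\[
y_1\partial_2-y_2\partial_1+|y|^2(y_1\partial_1+y_2\partial_2).
\]
Then $\Psi(H_0^0)=SO(2)$. Away from the origin the leaves of $\cF$ are spirals, while those of $\cF_{lin}$ are circles.
\end{ep}

\section{Further applications}

We close with consequences whose hypotheses do not mention the holonomy groupoid.

\subsection{Smooth Levi decomposition}

\begin{cor}\label{cor:levi}
Let $x$ be any point of a singular foliation, and let $\kk\subset\g_x$ be a semisimple subalgebra of compact type. On a small slice $S$ there is a Lie algebra morphism $v\mapsto v_S$ from $\kk$ to the vector fields lying in $\cF_S$, such that $v_S$ has class $v$ in $\g_x$. In suitable smooth coordinates all the $v_S$ are linear.
\end{cor}

\begin{proof}
The simply connected Lie group $K$ integrating $\kk$ is compact, by Weyl's theorem. The inclusion of $\kk$ integrates to a morphism $\iota\colon K\to H_x^x$. Apply Thm.~\ref{thm:main} and Cor.~\ref{cor:gen}.
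\end{proof}

\begin{cor}\label{cor:conn}
Suppose that $\g_x$ is semisimple of compact type.
\begin{enumerate}
\item[1)] A saturated neighborhood of $x$ in $(S,\cF_S)$ is isomorphic to an invariant ball in $N_xL$, foliated by the linear action of $\g_x$.
\item[2)] If $L$ is embedded and $\pi_1(L)$ is finite, then $\cF$ is linearizable about $L$.
\end{enumerate}
\end{cor}

\begin{proof}
1) Take $\kk=\g_x$ above. By Cor.~\ref{cor:gen} the linear vector fields $v_S$ generate $\cF_S$ on an invariant ball. The leaves in this ball are the $K$-orbits. They are compact, so the ball is saturated.

2) The group $H_x^x$ has finitely many components, and its identity component is compact by Weyl's theorem. Apply Thm.~\ref{thm:reeb}.
\end{proof}

When $\cF$ vanishes at $x$ the slice is open in $M$, and part 1) answers \cite[Question~3.5.1]{LLR}.

\subsection{Product neighborhoods}

The formal counterpart of the next statement is due to Laurent-Gengoux and Ryvkin \cite{LR}; see also \cite{FL}.

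\begin{cor}
Let $L$ be a simply connected embedded leaf, and suppose that all vector fields in $\cF_S$ vanish to second order at $x$. Then $\cF$ is smoothly isomorphic, near $L$, to the product foliation $TL\times\cF_S$ near $L\times\{x\}$.
\end{cor}

\begin{proof}
The group $H_x^x$ is connected, so it is generated by the elements $\nu(\xi)$. As $\Psi(\nu(\xi))=d_0\exp(X_\xi)=\Id$, the representation $\Psi$ of $H_x^x$ is trivial. The group $K$ of Thm.~\ref{thm:model} therefore acts trivially on $S$, and $P\times_KS=L\times S$.
\end{proof}

\appendix
\section{Appendix: proof of Proposition \ref{prop:avg}}

We omit the parameter $t\in T$. To restore it, regard it as one more variable of every map, and include the $t$-derivatives in all norms. All operations below are performed for each $t$ separately.

\subsection{Rescaling}

Choose an inner product on $\R^d$ invariant under $\lambda_g=d_0\tau_g=\Psi(\iota(g))$. The vector field $(g,y)\mapsto(0,\tau_g^*X_\xi(y))$ on $K\times S$ is $\tau$-related to $X_\xi$. By Lemma~\ref{lem:real} 3) and a partition of unity on $K$, there is a smooth matrix $m(g,y)$ such that, near $y=0$,
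\begin{equation}\label{eq:m}
\tau_g^*X_\xi(y)=\rho_y(m(g,y)\xi).
\end{equation}

Let $B$ be the closed ball of radius $5$. Let $\chi$ be a function supported in the interior of $B$ and equal to $1$ for $|y|\le4$. For small $\epsilon>0$ put $Y_i(y)=\epsilon^{-1}X_i(\epsilon y)$, and define on $B$
\begin{gather*}
X_i^\epsilon=\chi Y_i,\qquad \tau^\epsilon_g(y)=\lambda_gy+\chi(y)\big(\epsilon^{-1}\tau_g(\epsilon y)-\lambda_gy\big),\\
m^\epsilon(g,y)=m(g,\epsilon y),\qquad c^\epsilon(g,h)(y)=c(g,h)(\epsilon y).
\end{gather*}
The $X_i^\epsilon$, extended by zero, satisfy the hypothesis of Lemma~\ref{lem:calc} with
\[
f^\epsilon_y(\xi,\eta)=\chi(y)f_{\epsilon y}(\xi,\eta)+(Y_\xi\chi)(y)\,\eta-(Y_\eta\chi)(y)\,\xi .
\]
As $\epsilon\to0$, the maps $X_i^\epsilon,f^\epsilon,m^\epsilon$ stay bounded in every $C^r$ norm, while $\tau^\epsilon-\lambda$ and $c^\epsilon$ tend to $0$ in every $C^r$ norm. In particular $\tau^\epsilon_g$ is a diffeomorphism of $B$ for small $\epsilon$. Near $0$ the new data are conjugate to the old ones by a dilation, so it suffices to prove the proposition for one value of $\epsilon$.

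We now drop the superscript $\epsilon$, and let $\rho,E,Q,\mu$ refer to the new vector fields. For small $\epsilon$, equation \eqref{eq:defect} holds for $|y|\le2$ and equation \eqref{eq:m} holds for $|y|\le3$. Lemma~\ref{lem:calc} holds on all of $B$. \emph{All constants below are independent of $\epsilon$.}

Let $\kappa(g,\xi,y)$ be the value at time one of the solution of
\[
\dot\zeta=Q(\zeta,y)^{-1}m(g,E(\zeta,y))\xi,\qquad\zeta(0)=0.
\]
It is defined for $y\in B$ and $\xi$ in a fixed small ball, it is bounded in every $C^r$ norm, and $\kappa(g,0,y)=0$. By Lemma~\ref{lem:calc} 2) and \eqref{eq:m},
\begin{equation}\label{eq:kappa}
E(\xi,\tau_g(y))=\tau_g\big(E(\kappa(g,\xi,y),y)\big)\qquad\text{for }|y|\le5/2 .
\end{equation}

\subsection{Cochains}

A \emph{cochain} is a smooth map $u\colon K^p\times B\to\R^n$, with $p\le3$, which vanishes at $y=0$. We denote by $\|u\|_r$ its $C^r$ norm with respect to all variables. We use three standard inequalities for smooth maps on fixed compact domains \cite[Part II, \S2]{Ha}:
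\begin{gather}
\|u\|_r\le C_r\|u\|_0^{1/2}\|u\|_{2r}^{1/2},\label{eq:interp}\\
\|F\circ G\|_r\le C_r(1+\|F\|_r+\|G\|_r),\qquad \|G^{-1}\|_r\le C_r(1+\|G\|_r).\label{eq:tame}
\end{gather}
In \eqref{eq:tame} the constants depend on $C^1$ bounds for $F$ and $G$, respectively for $G$ and $G^{-1}$. These two inequalities follow from the chain rule and interpolation between $C^1$ and $C^r$.

If $\|u\|_1$ is small, then for each value of the group variables $E_u$ is a diffeomorphism of $B$ which fixes $0$ and is $C^1$-close to the identity. For such cochains define
\[
(u*v)(y)=\mu\big(u(E_vy),v(y),y\big),\qquad \overline u(y)=-u(E_u^{-1}y),\qquad u^{\tau_h}(y)=\kappa\big(h,u(\tau_hy),y\big).
\]
On all of $B$ we have
\[
E_{u*v}=E_uE_v,\qquad E_{\overline u}=E_u^{-1},\qquad u*0=0*u=u,\qquad \overline u*u=0 .
\]
The product $*$ need not be associative. Since $\mu(\xi,\eta,y)=\xi+\eta+O(|\xi||\eta|)$, we have for $r=0,1$
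\begin{equation}\label{eq:basic}
\begin{aligned}
\|u*v\|_r&\le C(\|u\|_r+\|v\|_r), &\qquad \|u*v-u-v\|_0&\le C\|u\|_1\|v\|_0,\\
\|\overline u\|_r&\le C\|u\|_r, & \|\overline u+u\|_0&\le C\|u\|_1\|u\|_0 .
\end{aligned}
\end{equation}

Now let $a$ be a cochain on $K\times B$ with $\|a\|_2$ small. Put
\[
\phi_h=\tau_hE_{a_h},\qquad u^h=\overline{a_h}*(u^{\tau_h}*a_h).
\]
By \eqref{eq:kappa},
\begin{equation}\label{eq:conj}
E_u\phi_h(y)=\phi_hE_{u^h}(y)\qquad\text{for }|y|\le2 .
\end{equation}
Unwinding the definitions gives $u^h(y)=A(h,u(\phi_hy),y)$, where
\[
A(h,\xi,y)=\mu\big(\overline{a_h}(E(\omega,y)),\omega,y\big),\qquad \omega=\mu\big(\kappa(h,\xi,E_{a_h}y),a_h(y),y\big).
\]
We have $A(h,0,y)=0$, and the bound on $\|a\|_2$ gives $\|A\|_2\le C$. Define a \emph{linear} operator by $(\Lambda_hu)(y)=\partial_\xi A(h,0,y)\,u(\phi_hy)$. Then for $r=0,1$
\begin{equation}\label{eq:lin}
\|u^h\|_r\le C\|u\|_r,\qquad\|\Lambda_hu\|_0\le C\|u\|_0,\qquad\|u^h-\Lambda_hu\|_0\le C\|u\|_0^2 .
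\end{equation}

\subsection{The averaging step}

Let $a$ and $c$ be cochains on $K\times B$ and on $K^2\times B$. Define
\begin{align*}
b_g&=\int_Kc(k,g)\,dk,\\
\widetilde c(g,h)&=b_{gh}*\Big(c(g,h)*\big((\overline{b_g})^h*\overline{b_h}\big)\Big),\\
z(k,g,h)&=\overline{c(kg,h)*c(k,g)^h}\;*\;\big(c(k,gh)*c(g,h)\big),
\end{align*}
and then a new pair $(a',c')$ by
\begin{equation}\label{eq:step}
a'_g=a_g*\overline{b_g},\qquad c'(g,h)(y)=\mu\Big(\widetilde c(g,h)(y),\,-\int_Kz(k,g,h)(y)\,dk,\;y\Big).
\end{equation}
When $c$ describes the defect of the maps $\phi_g$, the cochain $\widetilde c$ describes the defect of the corrected maps $\phi'_g=\tau_gE_{a'_g}$. It need not be smaller than $c$. The cochain $z$ is the failure of the cocycle identity. We will see that subtracting its average makes $\widetilde c$ quadratically small without changing the diffeomorphism it describes.

The estimates hold on all of $B$, and assume no relation between $a$ and $c$.

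\begin{lemma}\label{lem:est}
There is $\delta>0$ such that, if $\|a\|_2\le\delta$ and $\|c\|_1\le\delta$, the pair $(a',c')$ is defined and
\begin{enumerate}
\item[1)] $\|a'-a\|_0\le C\|c\|_0$ and $\|c'\|_0\le C\|c\|_0\|c\|_1$;
\item[2)] $1+\|a'\|_r+\|c'\|_r\le C_r(1+\|a\|_r+\|c\|_r)$ for every $r\ge1$.
\end{enumerate}
If $c=0$, then $(a',c')=(a,0)$.
\end{lemma}

\begin{proof}
The cochains $b,\widetilde c,z$ are built from $c$ in a fixed number of operations. These are integration, substitution of products in the group variables, $*$, $u\mapsto\overline u$ and $u\mapsto u^h$. By \eqref{eq:basic} and \eqref{eq:lin}, each cochain $u$ obtained along the way satisfies $\|u\|_r\le C\|c\|_r$ for $r=0,1$. So everything is defined if $\delta$ is small. The last assertion follows as well, and \eqref{eq:basic} gives the bound on $a'-a$.

Write $u\approx v$ if $\|u-v\|_0\le C\|c\|_0\|c\|_1$. By \eqref{eq:basic} and \eqref{eq:lin},
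\begin{align*}
\widetilde c(g,h)&\approx b_{gh}+c(g,h)-\Lambda_hb_g-b_h,\\
z(k,g,h)&\approx c(k,gh)+c(g,h)-\Lambda_hc(k,g)-c(kg,h).
\end{align*}
The operator $\Lambda_h$ commutes with integration over $k$, and the Haar measure is right invariant. So the integral over $k$ of the second right-hand side is the first right-hand side. Hence $c'\approx\widetilde c-\int_Kz\,dk\approx0$, which proves 1).

For 2), observe that the formulas for $a'$ and $c'$ contain no derivative of $a$ or $c$. They use a fixed number of compositions, integrations over $K$, and inversions of diffeomorphisms $(\mathbf g,y)\mapsto(\mathbf g,E_{u(\mathbf g)}y)$ of $K^p\times B$. The only other ingredients are $E,\mu,\kappa,\tau$ and the multiplication of $K$, which are bounded in every $C^r$ norm. All the maps and inverses involved are bounded in $C^1$. So 2) follows by applying \eqref{eq:tame} a fixed number of times.
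\end{proof}

Next we keep track of the region on which $c$ describes the defect. Put $q_a(y)=\max_{k\in K}|\phi_k(y)|$. For $\delta$ and $\epsilon$ small, each $\phi_k$ fixes $0$ and is $C^1$-close to an orthogonal map. So $q_a$ is $2$-Lipschitz and
\begin{equation}\label{eq:q}
|y|/2\le q_a(y)\le2|y| .
\end{equation}
We say that $(a,c)$ is \emph{valid below $\ell$} if
\begin{equation}\label{eq:valid}
\phi_g\phi_h(y)=\phi_{gh}E_{c(g,h)}(y)\qquad\text{for all }g,h\in K\text{ and all }y\text{ with }q_a(y)<\ell .
\end{equation}

\begin{lemma}\label{lem:valid}
There is a constant $C'$ with the following property. If $(a,c)$ is as in Lemma~\ref{lem:est} and is valid below $\ell\le1$, then $(a',c')$ is valid below $\ell-C'\|c\|_0$.
\end{lemma}

\begin{proof}
We have $|q_{a'}-q_a|\le C\|c\|_0$. For each cochain $u$ built from $c$ as in the previous proof, $q_a(E_uy)\le q_a(y)+C\|c\|_0$. If $q_a(y)<\ell$, then \eqref{eq:valid} also gives
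\[
q_a(\phi_hy)=\max_k|\phi_{kh}E_{c(k,h)}(y)|\le q_a(y)+C\|c\|_0 .
\]
Take $C'$ large and fix $y$ with $q_{a'}(y)<\ell-C'\|c\|_0$. Then the points $y$, $\phi_hy$ and $E_uy$ all lie in $\{q_a<\ell\}$. By \eqref{eq:q}, both \eqref{eq:conj} and \eqref{eq:valid} can be applied at these points.

Computing $\phi_k\phi_g\phi_h(y)$ in two ways gives
\begin{align*}
\phi_k\phi_g\phi_h(y)&=\phi_k\phi_{gh}E_{c(g,h)}(y)=\phi_{kgh}E_{c(k,gh)}E_{c(g,h)}(y),\\
\phi_k\phi_g\phi_h(y)&=\phi_{kg}E_{c(k,g)}\phi_h(y)=\phi_{kg}\phi_hE_{c(k,g)^h}(y)=\phi_{kgh}E_{c(kg,h)}E_{c(k,g)^h}(y).
\end{align*}
As $\phi_{kgh}$ is injective, $E_{z(k,g,h)}(y)=y$. By Lemma~\ref{lem:calc} 4), the vector $z(k,g,h)(y)$ lies in the linear subspace $\ker\rho_y$ for every $k$. Its integral over $k$ lies there too. By Lemma~\ref{lem:calc} 3) and 4), we conclude that
\[
E_{c'(g,h)}(y)=E_{\widetilde c(g,h)}(y).
\]
Finally, $\phi'_g=\phi_gE_{\overline{b_g}}$ and $\phi_{gh}=\phi'_{gh}E_{b_{gh}}$. Therefore
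\begin{align*}
\phi'_g\phi'_h(y)&=\phi_g\phi_hE_{(\overline{b_g})^h}E_{\overline{b_h}}(y)=\phi_{gh}E_{c(g,h)}E_{(\overline{b_g})^h}E_{\overline{b_h}}(y)\\
&=\phi'_{gh}E_{\widetilde c(g,h)}(y)=\phi'_{gh}E_{c'(g,h)}(y).\qedhere
\end{align*}
\end{proof}

\subsection{Convergence}

Let $a^{(0)}=0$, and let $c^{(0)}$ be the rescaled cochain of \eqref{eq:defect}. By \eqref{eq:q} this pair is valid below $1$. Define $(a^{(j)},c^{(j)})$ by iterating \eqref{eq:step}, and put $e_j=\|c^{(j)}\|_0$. We claim that, for $\epsilon$ small enough,
\begin{equation}\label{eq:ind}
\|a^{(j)}\|_2\le\delta,\qquad\|c^{(j)}\|_1\le\delta\qquad\text{for all }j .
\end{equation}

This is clear for $j=0$. Suppose that it holds for $j\le J$. Lemma~\ref{lem:est} 2) gives constants $R_r\ge1$, independent of $J$ and $\epsilon$, with
\begin{equation}\label{eq:growth}
\|a^{(j)}\|_r+\|c^{(j)}\|_r\le R_r^{\,j+1}\qquad(j\le J+1).
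\end{equation}
Combine \eqref{eq:growth} for $r=2,4$ with \eqref{eq:interp} and Lemma~\ref{lem:est} 1). We get a constant $R\ge1$, again independent of $J$ and $\epsilon$, such that
\[
\|c^{(j)}\|_1\le R^{j+1}e_j^{1/2},\qquad\|a^{(j+1)}-a^{(j)}\|_2\le R^{j+1}e_j^{1/2},\qquad e_{j+1}\le R^{j+1}e_j^{3/2}.
\]
The first inequality holds for $j\le J+1$, and the other two for $j\le J$. Set $\eta_j=R^{2j+6}e_j$. The third inequality becomes $\eta_{j+1}\le\eta_j^{3/2}$, so
\begin{equation}\label{eq:decay}
e_j\le\eta_j\le\eta_0^{(3/2)^j}\qquad(j\le J+1).
\end{equation}
The right-hand sides of the first two inequalities are at most $\eta_j^{1/2}$. Since $\eta_0\to0$ as $\epsilon\to0$, we can fix $\epsilon$, independently of $J$, so that
\[
\sum_{j\ge0}\eta_0^{(3/2)^j/2}\le\delta,\qquad C'\sum_{j\ge0}\eta_0^{(3/2)^j}\le\frac12 .
\]
Then \eqref{eq:ind} holds for $j=J+1$, and the claim follows by induction.

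Thus \eqref{eq:growth} and \eqref{eq:decay} hold for all $j$. For every $r$, \eqref{eq:interp} gives
\[
\|a^{(j+1)}-a^{(j)}\|_r\le C_r\,R_{2r}^{\,j+2}\,\eta_0^{(3/2)^j/2},
\]
which is summable in $j$. Hence $a^{(j)}$ converges in $C^\infty(K\times B)$ to a cochain $a$.

By Lemma~\ref{lem:valid} every pair $(a^{(j)},c^{(j)})$ is valid below $1/2$. By \eqref{eq:q}, the identity in \eqref{eq:valid} therefore holds for all $j$ and all $|y|<1/4$. Since $e_j\to0$, in the limit $\alpha_g=\tau_gE_{a_g}$ satisfies
\[
\alpha_g\alpha_h(y)=\alpha_{gh}(y)\qquad\text{for all }g,h\in K\text{ and }|y|<1/4 .
\]

In the version with parameters, suppose that the germ $c^t$ vanishes for finitely many given $t$. For small $\epsilon$ the corresponding rescaled cochains vanish on all of $B$. The iteration is then stationary at these values of $t$, so $a^t=0$. This completes the proof of Prop.~\ref{prop:avg}.\qed

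\end{document}
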